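\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\sop}{S^{\text{\rm op}}}
\newcommand{\sopas}{\sop*_\alpha A*_\alpha S}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{noname}[lemma]{}

\begin{document}

\title[Purely infinite fractional skew monoid rings]{A short proof of
pure infiniteness for fractional skew monoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a submonoid of a group $G=S^{-1}S$, and let $\alpha$ be an
outer action of $S$ on a simple ring $A$ by corner isomorphisms, not
all unital. Ara, Gonz\'alez-Barroso, Goodearl and Pardo proved that
$\sopas$ is purely infinite simple if $A$ is strictly unperforated
and its nonzero right ideals contain nonzero idempotents. We prove
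this directly from the defining relations, using no grading, direct
limit or dilation. One explicit module shows that $A$ embeds in the
ring. An induction then shows that every nonempty sum of nonzero
monomials of distinct degrees can be multiplied by two monomials to
give $1$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $S$ be a submonoid of a group $G=S^{-1}S$, acting on a unital
ring $A$ by isomorphisms $\alpha_s$ of $A$ onto corners $p_sAp_s$.
The \emph{fractional skew monoid ring} $R=\sopas$ is obtained by
adjoining to $A$ elements $s_+$ and $s_-$ with $s_-s_+=1$ and
$s_+as_-=\alpha_s(a)$; see (\ref{data}). Ara, Gonz\'alez-Barroso,
Goodearl and Pardo \cite{AGGP} introduced it as an algebraic form of
Paschke's crossed product by an endomorphism \cite{Paschke}. Their
main theorem \cite[Theorem 5.3]{AGGP} says that $R$ is purely
infinite simple under the following hypotheses:
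\begin{enumerate}
\item $A$ is simple and strictly unperforated, and each of its
nonzero right (left) ideals contains a nonzero idempotent;
\item $\alpha$ is outer, and $p_u\ne1$ for some $u\in S$.
\end{enumerate}
Its $C^*$-algebraic precursors are due to R\o rdam \cite{Rordam} and
to Dykema and R\o rdam \cite[Theorem 2.1]{DR}.

The proof in \cite{AGGP}, the only one we know in this generality,
works with an element of minimal support, and so it begins by
determining the structure of $R$. One representation of $R$
establishes a $G$-grading \cite[Proposition 1.7]{AGGP}. A second, on
a direct sum of colimits of rectangular corners of $A$, identifies
the homogeneous components and shows that $A$ embeds in $R$
\cite[1.8--1.12]{AGGP}. The structure can also be read off from a
dilation, in which one builds a direct limit of copies of $A$,
extends $\alpha$ to an action of $G$ on it, and realizes $R$ as a
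corner of the skew group ring; see \cite[Section 3]{AGGP},
\cite{Laca} and \cite{Pardo}.

In this note we prove the theorem without that preparation. We apply
induction to \emph{expressions} $m_1+\dots+m_n$, where the $m_i$ are
nonzero monomials $s_-at_+$ with distinct degrees $s^{-1}t$, and we
never need to know in advance that such a sum is nonzero. Thus the
grading is a consequence of the argument, much as in Artin's proof of
the independence of characters. What remains of the structure theory
is the embedding of $A$ in $R$, which we get by letting $R$ act by
translations on functions $S\to A$. In addition, one telescoping sum
replaces the induction and the exponential estimate of
\cite[Lemma 5.1]{AGGP}.

Several ideas are retained from \cite{AGGP}, and all are proved here.
They are the rules for computing with monomials, the intertwining
argument of Lemma \ref{outer}, the generation of $A$ by idempotents
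in Lemma \ref{cut}, and the device of turning one term of a sum
$\rho$ into $1$ and then passing to $e\rho(1-e)$. Shortening a sum by
a commutator is classical for skew group rings
\cite[Theorem 2.3]{Mon}. Our module of functions is an algebraic
relative of the realization of a dilation by shifting sequences
modulo null sequences, as in \cite[Section 7]{KS}. A linear bound
like the one in Lemma \ref{small} is obtained by iteration in
\cite[Lemma 2.8]{DR}.

Section 1 contains the embedding and the rules for monomials. In
Section 2 we record what outerness says about a monomial, and recover
along the way the simplicity theorem \cite[Theorem 4.1]{AGGP}.
Section 3 proves the main theorem (Theorem \ref{main}). We do not
treat the more general rings $\sop*_\alpha A*_\alpha T$ of
\cite[Section 1]{AGGP}, which occur in neither theorem.

All rings are unital, but endomorphisms need not be. Numbered
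references to \cite{AGGP} and \cite{DR} follow the arXiv versions.
None of the results cited is used in the proofs.

\section{The ring and its monomials}

\begin{noname}\label{data}
The following data are fixed throughout. Let $A$ be a nonzero ring,
$S$ a submonoid of a group $G$ with $G=S^{-1}S$, and
$s\mapsto\alpha_s$ a monoid homomorphism from $S$ to the ring
endomorphisms of $A$. Put $p_s=\alpha_s(1)$, and assume that
$\alpha_s$ maps $A$ isomorphically onto $p_sAp_s$. Thus $p_s\ne0$ and
$p_{st}=\alpha_s(p_t)\le p_s$. Since $st^{-1}\in S^{-1}S$, we have
the \emph{Ore condition} $Ss\cap St\ne\varnothing$ for all
$s,t\in S$.

The ring $R=\sopas$ is presented by a unital homomorphism
$\phi\colon A\to R$ and generators $t_+,t_-$ for $t\in S$, subject to
$1_+=1_-=1$ and
\begin{align*}
t_+w_+&=(tw)_+, & w_-t_-&=(tw)_-,\\
t_+\phi(a)&=\phi(\alpha_t(a))t_+, & \phi(a)t_-&=t_-\phi(\alpha_t(a)),\\
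t_-t_+&=1, & t_+t_-&=\phi(p_t),
\end{align*}
for $t,w\in S$ and $a\in A$.
\end{noname}

When $S=\Z^+$, the module in the next proof consists of sequences
modulo finitely supported ones, and the generators act as the two
shifts.

\begin{lemma}\label{embed}
The map $\phi$ is injective.
\end{lemma}

\begin{proof}
Let $F$ be the additive group of functions $\xi\colon S\to A$ with
$\xi(s)\in p_sA$ for all $s$. Those which vanish on $Sw$ for some
$w\in S$ form a subgroup $N$, by the Ore condition. Define operators
on $F$ by
$$(a\cdot\xi)(s)=\alpha_s(a)\xi(s),\qquad (t_+\xi)(s)=\xi(st),\qquad
(t_-\xi)(st)=p_{st}\xi(s),$$
with $t_-\xi=0$ outside $St$. They preserve $N$: if $\xi$ vanishes on
$Sw$, then $a\cdot\xi$ vanishes on $Sw$, $t_-\xi$ on $Swt$, and
$t_+\xi$ on $St'$ for any $t'\in S$ with $t't\in Sw$. The first
formula makes $F$ a unital $A$-module, $1_\pm$ act as the identity,
and for all $s\in S$,
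\begin{alignat*}{2}
(t_+w_+\xi)(s)&=\xi(stw)&&=((tw)_+\xi)(s),\\
(w_-t_-\xi)(stw)&=p_{stw}\xi(s)&&=((tw)_-\xi)(stw),\\
(t_+(a\cdot\xi))(s)&=\alpha_{st}(a)\xi(st)&&=(\alpha_t(a)\cdot t_+\xi)(s),\\
(a\cdot t_-\xi)(st)&=\alpha_{st}(a)\xi(s)&&=(t_-(\alpha_t(a)\cdot\xi))(st),\\
(t_-t_+\xi)(st)&=p_{st}\xi(st)&&=\xi(st),\\
(t_+t_-\xi)(s)&=p_{st}\xi(s)&&=(p_t\cdot\xi)(s).
\end{alignat*}
So the defining relations hold on $F/N$, which is therefore an
$R$-module. A nonzero $a\in A$ sends the function $s\mapsto p_s$ to
the function $s\mapsto\alpha_s(a)$, which vanishes nowhere. Hence
$\phi(a)\ne0$.
\end{proof}

From now on we regard $A$ as a subring of $R$.

\begin{definition}\label{monomial}
A \emph{monomial of degree $g\in G$} is an element written as
$m=s_-at_+$, with $a\in A$, $s,t\in S$ and $s^{-1}t=g$. Since
$s_+mt_-=p_sap_t$ and $m=s_-(s_+mt_-)t_+$, we may always take
$$a=s_+mt_-\in p_sAp_t.$$
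A \emph{reduced sum of length $n\ge1$} is an expression
$m_1+\dots+m_n$ whose terms are nonzero monomials of pairwise
distinct degrees. Degrees and lengths belong to the expressions. We
assume neither that they are determined by the elements represented
nor that a reduced sum is nonzero.
\end{definition}

\begin{lemma}\label{rules}
{\rm (a)} The product of monomials of degrees $g$ and $h$ is a
monomial of degree $gh$.

{\rm (b)} The sum or difference of two monomials of degree $g$ is a
monomial of degree $g$.

{\rm (c)} Every nonzero element of $R$ can be written as a reduced
sum.
\end{lemma}

\begin{proof}
For $w\in S$ we have $a=w_-\alpha_w(a)w_+$, so that
$$s_-at_+=(ws)_-\alpha_w(a)(wt)_+,$$
and this rewriting preserves the degree. By the Ore condition, any
two monomials can thus be written as $s_-at_+$ and $t_-bv_+$. Their
product is $s_-ap_tbv_+$, which proves (a). They can also be written
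as $s_-at_+$ and $s_-bv_+$. If the degrees agree, then $t=v$, which
proves (b). By (a), the finite sums of monomials form a subring
containing the generators of $R$. Collecting terms by (b) and
discarding zeros gives (c).
\end{proof}

\section{Simplicity}

Following \cite{AGGP}, call the pair $(\alpha_s,\alpha_t)$
\emph{inner} if there are $a\in p_sAp_t$ and $b\in p_tAp_s$ with
$ab=p_s$, $ba=p_t$ and $\alpha_s(x)=a\alpha_t(x)b$ for all $x\in A$.
The action $\alpha$ is \emph{outer} if this happens only when $s=t$.

\begin{lemma}\label{outer}
Let $A$ be simple and $\alpha$ outer. Then no nonzero monomial of
degree $g\ne1$ commutes with all elements of $A$.
\end{lemma}

\begin{proof}
Suppose that $m=s_-at_+\ne0$ commutes with $A$, where $a=s_+mt_-$.
Then
$$\alpha_s(x)a=s_+xmt_-=s_+mxt_-=a\alpha_t(x)\qquad(x\in A),$$
and so $p_sAa=aAp_t$. As $AaA=A$, we get $p_s\in p_sAaA\subseteq aA$
and $p_t\in AaAp_t\subseteq Aa$. Thus $ab=p_s$ and $ca=p_t$ for some
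$b,c$, which may be taken in $p_tAp_s$. Now $c=cab=b$ and
$a\alpha_t(x)b=\alpha_s(x)ab=\alpha_s(x)$. Hence
$(\alpha_s,\alpha_t)$ is inner, and $s=t$.
\end{proof}

The rest of this section is not needed for the main theorem.

\begin{theorem}\label{simple}
Let $A$ be simple and $\alpha$ outer. Then every reduced sum
generates $R$ as a two-sided ideal. In particular, $R$ is simple.
\end{theorem}

\begin{proof}
We use induction on the length of the reduced sum
$\rho=m_1+\dots+m_n$, whose terms have degrees $g_1,\dots,g_n$. Write
$m_1=s_-at_+$ with $a=s_+m_1t_-\ne0$, and choose $b_j,c_j\in A$ with
$\sum_jb_jac_j=1$. Then
$$\rho':=\sum_jb_js_+\rho\,t_-c_j=1+m'_2+\dots+m'_n,$$
where the $m'_i$ are monomials of the distinct degrees
$sg_it^{-1}\ne1$. If they all vanish, we are done. Otherwise, by
Lemma \ref{outer}, some $x\in A$ fails to commute with one of them.
After zero terms are discarded,
$x\rho'-\rho'x=\sum_{i\ge2}(xm'_i-m'_ix)$ is a shorter reduced sum in
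the ideal generated by $\rho$, and induction applies. Simplicity
follows by Lemmas \ref{embed} and \ref{rules}(c).
\end{proof}

\begin{corollary}
Let $A$ be simple and $\alpha$ outer. Then no reduced sum is zero, so
the sets of monomials of each degree form a $G$-grading of $R$.
\qed
\end{corollary}

\section{Purely infinite simplicity}

Let $e,f$ be idempotent matrices over a ring. We write $f\sim e$,
$f\lesssim e$ or $f\prec e$ when the projective right module defined
by $f$ is isomorphic, respectively, to the one defined by $e$, to a
direct summand of it, or to a proper direct summand of it. The direct
sum of $k$ copies of $e$ is denoted $k{\cdot}e$. For idempotents
$e,f\in A$, the relation $f\lesssim k{\cdot}e$ says that $fA$ is a
quotient of $(eA)^k$, that is,
\begin{equation}\label{sub}
f=b_1ec_1+\dots+b_kec_k\quad\text{for some }b_j,c_j\in A.
\end{equation}
The ring $A$ is \emph{strictly unperforated} if
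$n{\cdot}f\prec n{\cdot}e$, for some $n\ge1$, implies $f\prec e$. An
idempotent $e$ is \emph{infinite} if $e\prec e$, and a simple ring is
\emph{purely infinite} if there is an infinite idempotent in each of
its nonzero right ideals \cite{AGP}.

\begin{lemma}\label{small}
Let $A$ be simple and strictly unperforated, and let $p_u\ne1$ for
some $u\in S$. If $e\in A$ is a nonzero idempotent, then $bec=p_v$
for some $b,c\in A$ and $v\in S$.
\end{lemma}

\begin{proof}
Put $q_i=p_{u^i}$, so that $1=q_0\ge q_1\ge\cdots$ and all $q_i\ne0$.
By simplicity, there are $k,n\ge1$ with $1\lesssim k{\cdot}(1-q_1)$
and $k{\cdot}1\lesssim n{\cdot}e$. Applying $\alpha_u^i$ to the first
relation, in the form \eqref{sub}, gives
$q_n\le q_i\lesssim k{\cdot}(q_i-q_{i+1})$ for $0\le i<n$. The sum of
these $n$ relations telescopes:
$$n{\cdot}q_n\lesssim k{\cdot}(1-q_n)\prec k{\cdot}1\lesssim
n{\cdot}e.$$
Hence $q_n\prec e$, and we take $v=u^n$.
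\end{proof}

\begin{lemma}\label{cut}
Let $A$ be simple and $\alpha$ outer, and let $p_u\ne1$ for some
$u\in S$. If $m$ is a nonzero monomial of degree $g\ne1$, then
$em(1-e)\ne0$ for some idempotent $e\in A$.
\end{lemma}

\begin{proof}
Otherwise $em(1-e)=0=(1-e)me$, and so $em=me$, for every idempotent
$e\in A$. Put $p=p_u$ and $q=1-p$; both are nonzero. Since $p+x$ is
idempotent for every $x$ in $pAq$ or $qAp$, the element $m$ commutes
with $pAq$ and $qAp$. By simplicity, it then commutes with
$pAp=(pAq)(qAp)$ and $qAq=(qAp)(pAq)$, hence with $A$. This
contradicts Lemma \ref{outer}.
\end{proof}

\begin{theorem}\label{main}
In the setting of {\rm (\ref{data})}, let $A$ be simple and strictly
unperforated, and suppose that each nonzero right ideal of $A$, or
each nonzero left ideal, contains a nonzero idempotent. If $\alpha$
is outer and $p_u\ne1$ for some $u\in S$, then $R=\sopas$ is purely
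infinite simple. More precisely, for each nonzero $\rho\in R$ there
are monomials $x,y$ with $x\rho y=1$.
\end{theorem}

\begin{proof}
We find $x,y$ for every reduced sum $\rho=m_1+\dots+m_n$, by
induction on $n$. This covers all nonzero elements, by Lemma
\ref{rules}(c). Let $g_i$ be the degree of $m_i$, and write
$m_1=s_-at_+$ with $a=s_+m_1t_-\ne0$. Since $aA$ or $Aa$ contains a
nonzero idempotent, Lemma \ref{small} gives $b,c\in A$ and $v\in S$
with $bac=p_v$. As $v_-p_vv_+=1$, we obtain
$$\rho':=(v_-bs_+)\,\rho\,(t_-cv_+)=1+m'_2+\dots+m'_n,$$
where the $m'_i$ are monomials of the distinct degrees
$v^{-1}sg_it^{-1}v\ne1$. If they all vanish, in particular if $n=1$,
we are done. Otherwise, Lemma \ref{cut} gives an idempotent $e\in A$
such that some term on the right side of
$$e\rho'(1-e)=em'_2(1-e)+\dots+em'_n(1-e)$$
is nonzero. Discarding the zero terms leaves a reduced sum of length
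less than $n$. Since products of monomials are monomials, this
completes the induction.

By Lemma \ref{embed} we have $R\ne0$, so $R$ is simple. The same
lemma gives $u_+u_-=p_u\ne1=u_-u_+$ in $R$, so $1$ is an infinite
idempotent of $R$. Finally, if $x\rho y=1$, then $\rho yx$ is an
idempotent in $\rho R$ equivalent to $1$, and hence it is infinite.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AGGP} P. Ara, M.A. Gonz\'alez-Barroso, K.R. Goodearl and
E. Pardo, \emph{Fractional skew monoid rings}, J. Algebra
\textbf{278} (2004), 104--126; arXiv:math/0307320.

\bibitem{AGP} P. Ara, K.R. Goodearl and E. Pardo, \emph{$K_0$ of
purely infinite simple regular rings}, K-Theory \textbf{26} (2002),
69--100.

\bibitem{DR} K.J. Dykema and M. R\o rdam, \emph{Purely infinite
simple $C^*$-algebras arising from free product constructions},
Canad. J. Math. \textbf{50} (1998), 323--341;
arXiv:funct-an/9601004.

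\bibitem{KS} E. Kirchberg and A. Sierakowski, \emph{Filling families
and strong pure infiniteness}, arXiv:1503.08519.

\bibitem{Laca} M. Laca, \emph{From endomorphisms to automorphisms and
back: dilations and full corners}, J. London Math. Soc. (2)
\textbf{61} (2000), 893--904.

\bibitem{Mon} S. Montgomery, \emph{Fixed Rings of Finite Automorphism
Groups of Associative Rings}, Lecture Notes in Math. 818,
Springer-Verlag, Berlin, 1980.

\bibitem{Pardo} E. Pardo, \emph{Dilations and full corners on
fractional skew monoid rings}, Publ. Mat. \textbf{58} (2014),
155--177.

\bibitem{Paschke} W.L. Paschke, \emph{The crossed product of a
$C^*$-algebra by an endomorphism}, Proc. Amer. Math. Soc.
\textbf{80} (1980), 113--118.

\bibitem{Rordam} M. R\o rdam, \emph{Classification of certain
infinite simple $C^*$-algebras}, J. Funct. Anal. \textbf{131} (1995),
415--458.

\end{thebibliography}

\end{document}
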